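\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Digit blocks of growing length in prime numbers: the exact order of magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_k(n)$ be the sum of the products of $k$ consecutive base-$q$ digits of $n$. Hanna bounded $\sum_{n\le x}\Lambda(n)e(\alpha a_k(n)+\vartheta n)$ when $k$ grows no faster than $c\log\log x$, with $c<1/\log q$. We replace this bound by an asymptotic formula, valid for every $\alpha$ and every $k\ge k_0(q)$, with no upper limit on $k$. The error is small compared with the main term even when the main term has power cancellation. We deduce, in every base, a necessary and sufficient condition on the growth of $k$ for the sum to be $o(x)$. The proof combines the circle method with estimates for products of transfer operators.
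\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distribution in residue classes of the sum of the digits of a prime was one of the problems raised by Gelfond \cite{Gelfond}, and it was settled by Mauduit and Rivat \cite{MR10}. Questions of Kalai then drew attention to other polynomials in the digits. Green \cite{Green} and Bourgain \cite{Bou13} treated linear forms against the M\"obius function. Mauduit and Rivat \cite{MR15} obtained a prime number theorem for the Rudin--Shapiro sequence and for the number of blocks $1\cdots1$ of any fixed length. Their method was extended to general blocks by Hanna \cite{HannaMots} and to automatic sequences by M\"ullner \cite{Mullner}. Konieczny \cite{Konieczny} proved M\"obius orthogonality when the weight of a block may also depend on its position.

In \cite{Hanna}, Hanna allowed the length of the blocks to grow. Fix a base $q\ge2$, let $\epsilon_0(n),\epsilon_1(n),\dots$ be the digits of $n$, and write $T_q(x)=\lfloor\log x/\log q\rfloor$ and $e(t)=\exp(2\pi it)$. For $k\ge2$, $\alpha\in\R$ and a function $P$ with positive integer values, put
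\[
a_k(n)=\sum_{i\ge0}\epsilon_i(n)\cdots\epsilon_{i+k-1}(n),\qquad g_k(n)=e(\alpha a_k(n)),\qquad f_P(n)=g_{P(T_q(n))+1}(n).
\]
Let $\|\alpha\|$ be the distance from $\alpha$ to $\Z$. Theorem 1.1 of \cite{Hanna} states that if $P$ is nondecreasing and $P(y)\le c\log y$ for large $y$, where $c<1/\log q$, then uniformly in $\vartheta\in\R$
\begin{equation}\label{eq:hanna}
\sum_{n\le x}\Lambda(n)f_P(n)e(\vartheta n)\ll x(\log x)^{3+\omega(q)/4}\exp\Big(-c'\,\frac{\|\alpha\|^2\log x}{Pq^{P}}\Big),\qquad P=P(T_q(x)),
\end{equation}
with $c'=c'(q)>0$, and likewise with $\mu$ in place of $\Lambda$. For $q=2$ and $\alpha=1/2$, Hanna also shows that there is no cancellation when the blocks have length at least $c\log y$ with $c>2/\log2$, where $y$ is the number of digits. This leaves open both the true size of the sum and the exact range of $P$ in which it is $o(x)$.

We answer these two questions for growing blocks. The block length in $f_P$ is constant between consecutive powers of $q$, so it suffices to study, uniformly in $k$, the sums
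\[
S_k(x,\vartheta)=\sum_{n\le x}\Lambda(n)g_k(n)e(\vartheta n),\qquad M_k(x,\vartheta)=\sum_{n\le x}\mu(n)g_k(n)e(\vartheta n).
\]
They are governed by the quantity
\begin{equation}\label{eq:V}
V=V_k(\alpha)=\frac1{q^k}\sum_{0\le d_1,\dots,d_k<q}\|\alpha d_1\cdots d_k\|^2,\qquad\text{which satisfies}\qquad \frac{\|\alpha\|^2}{q^k}\le V\le\frac14\Big(1-\frac1q\Big)^k.
\end{equation}
In the statements below, all constants depend only on $q$ unless a subscript says otherwise.

\begin{theorem}\label{thm:main}
There are $\delta,c>0$ with the following property. Let $k\ge2$ and $\alpha\in\R$ satisfy $V\le\delta$; by \eqref{eq:V}, this holds for every $\alpha$ as soon as $k\ge k_0(q)$. Then there is a complex number $\beta=\beta_k(\alpha)$, with
\[
1-\Re\beta\asymp V,
\]
such that for all $x\ge2$ and $A>0$
\begin{align}
S_k(x,0)&=\frac q{\varphi(q)}\sum_{\substack{n\le x\\(n,q)=1}}g_k(n)+O\big(x^{\Re\beta}e^{-c\sqrt{\log x}}\big)\label{eq:main1}\\
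&=x^{\beta}\Big(1+O\big(V^{1/4}+e^{-c\sqrt{\log x}}\big)\Big),\label{eq:main2}\\
\max_{\vartheta}|S_k(x,\vartheta)|&=x^{\Re\beta}\Big(1+O(V^{1/16})+O_A\big((\log x)^{-A}\big)\Big),\label{eq:main3}\\
\max_\vartheta|M_k(x,\vartheta)|&\ll_A x^{\Re\beta}(\log x)^{-A}.\label{eq:main4}
\end{align}
Moreover $\max_\vartheta|S_k(x,\vartheta)|\asymp x^{\Re\beta}$.
\end{theorem}

The exponent $\beta$ is given by the explicit equation \eqref{eq:beta}. Formula \eqref{eq:main1} is an asymptotic formula even for fixed $k$. If $k\to\infty$ with $x$, at any rate whatever, then $S_k(x,0)\sim x^\beta$, and the best bound uniform in $\vartheta$ is $(1+o(1))x^{\Re\beta}$. The case $V>\delta$ concerns only finitely many $k$, for which a power saving is known. Adding it gives a statement with no hypothesis.

\begin{theorem}\label{thm:all}
There are $c,C>0$ such that for all $k\ge2$, $\alpha\in\R$, $x\ge2$ and $A>0$
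\[
x^{1-CV}\ll\max_\vartheta|S_k(x,\vartheta)|\ll x^{1-cV},\qquad \max_\vartheta|M_k(x,\vartheta)|\ll_A x^{1-cV}(\log x)^{-A}.
\]
\end{theorem}

\begin{corollary}\label{cor:P}
Let $\alpha\in\R$ and let $P:\N\to\N\setminus\{0\}$ be any function.
\begin{enumerate}
\item[(i)] We have $\sum_{n\le x}\Lambda(n)f_P(n)e(\vartheta n)=o(x)$ uniformly in $\vartheta$ if and only if
\begin{equation}\label{eq:criterion}
y\,V_{P(y)+1}(\alpha)\longrightarrow\infty\qquad(y\to\infty).
\end{equation}
If \eqref{eq:criterion} fails, the estimate already fails for $\vartheta=0$.
\item[(ii)] We always have $\sum_{n\le x}\mu(n)f_P(n)e(\vartheta n)\ll_Ax(\log x)^{-A}$.
\item[(iii)] If $P$ is nondecreasing, both sums are $\ll x\exp\big(-c\|\alpha\|^2q^{-P(T_q(x))}\log x\big)$.
\end{enumerate}
\end{corollary}

Part (iii) is \eqref{eq:hanna} without the power of $\log x$, the factor $P$ in the denominator, or the growth condition. In base $2$, for $\alpha\notin\Z$, condition \eqref{eq:criterion} reads $2^{P(y)}=o(y)$. In larger bases the constant $1/\log q$ is usually not the right one. In base $10$, for instance, $1/\log10=0.43\ldots$ is replaced by $1/\log2=1.44\ldots$ for $\alpha=1/2$ and by $1/\log(10/9)=9.49\ldots$ for $\alpha=\sqrt2$, and these values are sharp (Proposition \ref{prop:threshold}).

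\begin{remark}\label{rem:base2}
For $q=2$ and $z=e(\alpha)$, the number $2^\beta$ is the root close to $2$ of $Y^{k-1}(2-Y)(Y-z)=1-z$, and
\begin{equation}\label{eq:beta2}
(1-\beta)\log2=2^{-k}\,\frac{1-z}{2-z}+O(k4^{-k})
\end{equation}
(see Section \ref{sec:beta}). Consider the example $\alpha=1/2$, $P(y)=\lfloor\frac23\log y/\log2\rfloor$ of \cite{Hanna}, where \eqref{eq:hanna} saves a factor $\exp(-c(\log x)^{1/3}/\log\log x)$. Theorem \ref{thm:main} gives
\[
\sum_{2^y\le n<2^{y+1}}\Lambda(n)f_P(n)\sim2^y\exp\Big(-\frac{y}{3\cdot2^{P(y)}}\Big)\qquad(y\to\infty).
\]
\end{remark}

The closest results of which we know are the following. For the sum of digits $s_q$, Drmota, Mauduit and Rivat \cite{DMR} evaluate $\sum_{p\le x}e(\alpha s_q(p))$ for $\alpha$ in a neighbourhood of $0$ that shrinks with $x$. M\"ullner and Shubin \cite{MS} have recently bounded such sums with no loss of a power of $\log x$. Asymptotic formulae with a relative error are known for primes with prescribed digits (Bourgain \cite{Bou15}, Swaenepoel \cite{Swa}) and with missing digits (Maynard \cite{Maynard}). There the weight is nonnegative and the error is compared with its total mass. In \eqref{eq:main1} the error is compared with an oscillating sum, which may be smaller than the total mass by a power of $x$.

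\section{Notation}\label{sec:notation}

The letters $c$ and $C$ denote positive constants that may change from line to line. We put
\[
\nu_0(n)=\frac q{\varphi(q)}\one_{(n,q)=1},\qquad\widehat w(\theta)=\sum_nw(n)e(n\theta)
\]
for finitely supported $w$.

Most of the proof applies to a class of weights larger than that of the $g_k$. Fix $0<\sigma\le1$. Let $K\ge K_0$ and $N\ge2K$ be integers, where $K_0=K_0(q,\sigma)$ is large, and set
\[
X=q^N,\qquad B=q^K,\qquad m=\lfloor N/K\rfloor-1,\qquad\eta=B^{-\sigma},\qquad\eta_1=\eta^{1/4}.
\]
Then $m\ge1$, $m>N/(3K)$ and $1/B\le\eta\le\eta_1$. Let $B_j=B$ for $0\le j<m$, and $B_m=X/B^m\in[B,B^2)$. Each integer $0\le n<X$ is written uniquely as
\[
n=\sum_{j=0}^mn_jB^j,\qquad0\le n_j<B_j.
\]
The symbols $\E$ and $\|\cdot\|_2$ refer to the uniform probability measure, under which the $n_j$ are independent.

A weight $f$ on $[0,X)$ is \emph{admissible} if
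\[
f(n)=\prod_{j=0}^{m-1}G_j(n_j,n_{j+1}),\qquad|G_j|\le1,\qquad\|G_j-1\|_2\le\eta,
\]
where the $G_j$ are complex valued. For such a weight we write
\[
F(\theta)=\E f(n)e(n\theta),\qquad Z=F(0).
\]
In Sections \ref{sec:overview}--\ref{sec:minor}, $f$ is admissible and constants may depend on $q$ and $\sigma$, but not on $K$, $N$ or $f$. We enlarge $K_0$ whenever $\eta_1$ needs to be smaller than such a constant.

We shall also use
\[
\kappa_j(t)=|\E\,e(tn_j)|\le\min\Big(1,\frac1{B_j|\sin\pi t|}\Big)\le\min\Big(1,\frac1{2B_j\|t\|}\Big).
\]
For $R\ge1$, the set $\Maj(R)\subset\R/\Z$ is the union of the arcs $\|\theta-a/r\|\le R/X$ over the reduced fractions $a/r$ with $r\le R$.

\section{Overview of the proof}\label{sec:overview}

Theorem \ref{thm:main} will follow from a comparison between primes and integers in which every error term carries the factor $|Z|$.

\begin{theorem}\label{thm:general}
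Let $f$ be admissible and $1\le x<X$. Then $Z\ne0$ and
\begin{equation}\label{eq:gen1}
\sum_{n\le x}\Lambda(n)f(n)=\sum_{n\le x}\nu_0(n)f(n)+O\big(X|Z|e^{-c\sqrt N}\big).
\end{equation}
For each $A>0$ and $\vartheta\in\R$ there is a reduced fraction $b/s$, with $(s,q)=1$, such that
\begin{equation}\label{eq:gen2}
\sum_{n\le x}\Lambda(n)f(n)e(\vartheta n)=\frac{\mu(s)}{\varphi(s)}\sum_{n\le x}\nu_0(n)f(n)e\big((\vartheta-b/s)n\big)+O_A\big(X|Z|N^{-A}\big),
\end{equation}
and we have
\begin{equation}\label{eq:gen3}
\sum_{n\le x}\mu(n)f(n)e(\vartheta n)\ll_AX|Z|N^{-A}.
\end{equation}
\end{theorem}

The type I and type II estimates of \cite{MR15,Hanna} keep only a small power of the decay of $F$, so they cannot give such errors. We start instead from the identity
\begin{equation}\label{eq:circle}
\sum_nw(n)f(n)e(\vartheta n)=X\int_0^1F(\vartheta-\theta)\widehat w(\theta)\,d\theta,
\end{equation}
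valid for $w$ supported in $[0,X)$. The plan is that of Maynard \cite{Maynard}, who points to earlier forms of it, in \cite{MR10,Bou15} among others. One bounds $F$ on average, localises this bound near rationals by separating the low, middle and high digits, and shows that $F$ is tiny near fractions whose denominator does not divide a power of $q$.

Two steps need different arguments. For a nonnegative weight, the middle digits are handled by the triangle inequality. Here that would cost a factor as large as $1/|Z|$. We prove instead that no frequency does appreciably better than $\theta=0$, however many digits there are (Lemma \ref{lem:twist}). Secondly, for $q\ge3$ the function $g_k$ is irregular on long words without zeros, and we have no useful bound for the $L^1$ norm of $F$. We use an $L^\gamma$ norm with $\gamma$ slightly less than $2$, and combine Vinogradov's estimate with Parseval's identity on the side of the primes.

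Sections \ref{sec:prepmajor} and \ref{sec:major} deal with the major arcs, and Sections \ref{sec:prepminor} and \ref{sec:minor} with the minor arcs. The exponent $\beta$ is constructed in Section \ref{sec:beta}, and the three theorems are proved in Section \ref{sec:end}. Section \ref{sec:P} determines the permissible functions $P$. Section \ref{sec:opt} describes what happens at the threshold and discusses the hypothesis $V\le\delta$.

\section{Preparatory work for the major arcs}\label{sec:prepmajor}

Let $\mathcal H_j$ be the space of functions of $n_j$, with the norm $\|\cdot\|_2$. It is convenient to add an index $-1$, with $B_{-1}=1$ and $G_{-1}=1$. Let $\Pi$ send a function to its mean, regarded as a constant function in whichever space is required. Define $T_j:\mathcal H_{j+1}\to\mathcal H_j$ by
\[
T_j\psi(n_j)=\E_{n_{j+1}}G_j(n_j,n_{j+1})\psi(n_{j+1}).
\]
By the Cauchy--Schwarz inequality, $\|T_j-\Pi\|_\op\le\eta$. For $-1\le u\le v\le m$ put
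\[
T_{u,v}=T_u\cdots T_{v-1},\qquad Z_{u,v}=\E\,T_{u,v}1=\E\prod_{u\le j<v}G_j.
\]
Thus $T_{v,v}=I$, $Z_{v,v}=1$ and $Z_{-1,m}=Z_{0,m}=Z$. The first lemma is a standard invariant cone argument.

\begin{lemma}\label{lem:cone}
For $-1\le u<v\le m$ we have $Z_{u,v}\ne0$, and
\begin{gather}
\frac{Z_{u,v}}{Z_{u+1,v}},\qquad\frac{Z_{u,v}}{Z_{u,v-1}},\qquad\frac{Z_{u,v}}{Z_{u,j}Z_{j,v}}\quad(u<j<v)\qquad\text{are all }1+O(\eta),\label{eq:ratios}\\
\|T_{u,v}-Z_{u,v}\Pi\|_\op\le8\eta|Z_{u,v}|.\label{eq:rankone}
\end{gather}
In particular $|Z|\ge2^{-m}$, and more generally
\begin{equation}\label{eq:Zuv}
|Z_{u,v}|\le2^{m-(v-u)}|Z|\qquad(0\le u\le v\le m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=z(1+r)$, with $z\ne0$ constant, $\E r=0$ and $\|r\|_2\le1$. Then $T_j\psi=z(1+h)$ with $\|h\|_2\le2\eta$. Hence $T_j\psi=z'(1+r')$, where $|z'/z-1|\le2\eta$, $\E r'=0$ and $\|r'\|_2\le4\eta\le1$. We iterate this from $\psi=1$, and do the same with the transposed operators. This gives the nonvanishing, the first two ratios in \eqref{eq:ratios}, and
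\[
T_{u,v}1=Z_{u,v}(1+r),\qquad{}^tT_{u,v}1=Z_{u,v}(1+\tilde r),
\]
where $r,\tilde r$ have mean zero and norm at most $4\eta$. The third ratio follows from $Z_{u,v}=\E[({}^tT_{u,j}1)(T_{j,v}1)]$.

The formula for ${}^tT_{u,v}1$ says that $\|\Pi T_{u,v}-Z_{u,v}\Pi\|_\op\le4\eta|Z_{u,v}|$. Also
\[
(I-\Pi)T_{u,v}=(I-\Pi)(T_u-\Pi)T_{u+1,v}
\]
has norm at most $\eta\|T_{u+1,v}\|_\op$. By induction on $v-u$ we have $\|T_{u+1,v}\|_\op\le2|Z_{u+1,v}|\le4|Z_{u,v}|$, and \eqref{eq:rankone} follows.
\end{proof}

We now insert a frequency $\theta$. Write $\theta_j=B^j\theta$, let $D_j$ be multiplication by $e(\theta_jn_j)$ on $\mathcal H_j$, and for $u<v$ put
\[
T_{u,v}(\theta)=T_uD_{u+1}T_{u+1}\cdots D_{v-1}T_{v-1}.
\]
Then $F(\theta)=T_{-1,m}(\theta)D_m1$. Call an index $j\ge0$ \emph{active} if $\|\theta_j\|\ge1/(2B)$. If $j<m$ is active, then
\[
\kappa_j(\theta_j)\le\frac1{B\sin(\pi/2B)}\le\frac1{\sqrt2}.
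\]
If $j$ is not active, then $\|\theta_{j+1}\|=B\|\theta_j\|$. On each space $\mathcal H_j$ let $\Gamma=\Pi+\eta_1(I-\Pi)$.

\begin{lemma}\label{lem:twist}
For $-1\le u<v\le m$ and $\theta\in\R$,
\begin{equation}\label{eq:twist}
\|T_{u,v}(\theta)\|_\op\le\|\Gamma^{-1}T_{u,v}(\theta)\Gamma^{-1}\|_\op\le(1+C\eta_1)|Z_{u,v}|\prod_{\substack{u<j<v\\j\ \mathrm{active}}}\big(\kappa_j(\theta_j)+C\eta_1\big).
\end{equation}
Each factor of the last product is at most $3/4$. In particular $F(\theta)\ll|Z|$.
\end{lemma}

\begin{proof}
The first inequality holds because $\|\Gamma\|_\op\le1$. We have $\Gamma^{-1}\Pi\Gamma^{-1}=\Pi$ and $\|\Gamma^{-1}\|_\op\le1/\eta_1$. So for $i<j$, \eqref{eq:rankone} gives
\[
T_{i,j}=Z_{i,j}\Gamma W_{i,j}\Gamma,\qquad\|W_{i,j}\|_\op\le1+8\eta_1^2.
\]
Let $u<j_1<\dots<j_l<v$, with $l\ge0$, and let $A_i$ be any operator on $\mathcal H_{j_i}$. Using \eqref{eq:ratios} to combine the factors $Z_{i,j}$, we get
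\begin{equation}\label{eq:insert}
\|\Gamma^{-1}T_{u,j_1}A_1T_{j_1,j_2}\cdots A_lT_{j_l,v}\Gamma^{-1}\|_\op\le(1+C\eta_1)^{l+1}|Z_{u,v}|\prod_{i=1}^l\|\Gamma A_i\Gamma\|_\op.
\end{equation}
We apply this with the two bounds
\[
\|\Gamma D_j\Gamma\|_\op\le\|\Pi D_j\Pi\|_\op+3\eta_1=\kappa_j(\theta_j)+3\eta_1,\qquad\|\Gamma(D_j-I)\Gamma\|_\op\le2\pi B\|\theta_j\|,
\]
valid for $0\le j<m$. Call $j$ \emph{quiet} if $\|\theta_j\|<1/(2B^2)$. In $T_{u,v}(\theta)$, write $D_j=I+(D_j-I)$ at each quiet index and expand. Applying \eqref{eq:insert} to each term and summing, we find
\begin{equation}\label{eq:expand}
\|\Gamma^{-1}T_{u,v}(\theta)\Gamma^{-1}\|_\op\le(1+C\eta_1)|Z_{u,v}|\prod_{j\text{ quiet}}\big(1+CB\|\theta_j\|\big)\prod_{j\text{ not quiet}}\big(\kappa_j(\theta_j)+C\eta_1\big),
\end{equation}
where $u<j<v$ in both products.

Consider a maximal run of consecutive inactive indices in $(u,v)$. Along it, $\|\theta_j\|$ is multiplied by $B$ at each step and stays below $1/(2B)$. Hence all its indices except perhaps the last are quiet, and the sum of $B\|\theta_j\|$ over its quiet indices is at most $1/B\le\eta_1$. Whatever its length, the run therefore contributes at most $1+C\eta_1$ to \eqref{eq:expand}. The number of runs exceeds the number of active indices by at most one. This gives \eqref{eq:twist}, with a larger $C$.
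\end{proof}

For $H\ge3$, say that $\theta$ is \emph{$H$-scattered} if $\|\theta_j\|\ge1/H$ for at least $N/(6K)$ of the indices $0\le j<m$.

\begin{lemma}\label{lem:scattered}
If $\theta$ is $H$-scattered, then $F(\theta)\ll|Z|\exp(-cN/\log H)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:twist} with $u=-1$ and $v=m$. If $B\ge H^2$, each of the given indices is active, and its factor is at most $B^{-1/2}+C\eta_1\le B^{-\sigma/8}$. Hence $F(\theta)\ll|Z|q^{-\sigma N/48}$.

If $B<H^2$, put $L=1+\log H/\log B\le3\log H/\log B$. For each of the given indices $j$, let $j'\ge j$ be the first active index. Then $1/2\ge\|\theta_{j'}\|=B^{j'-j}\|\theta_j\|$, so $j'-j\le L-1$. Thus each $j'$ arises from at most $L$ values of $j$, and $j'\ge m$ for at most $L$ values of $j$. The number of active indices below $m$ is therefore at least
\[
\frac N{6KL}-1\ge\frac{N\log q}{18\log H}-1,
\]
and each contributes a factor at most $3/4$.
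\end{proof}

The last lemma of this section evaluates the main terms in Theorem \ref{thm:general}.

\begin{lemma}\label{lem:interval}
For $1\le x<X$ and $\theta\in\R$,
\[
\sum_{n\le x}\nu_0(n)f(n)=Z\big(x+O(\eta X)\big),\qquad\Big|\sum_{n\le x}\nu_0(n)f(n)e(\theta n)\Big|\le|Z|\big(x+O(\eta_1X)\big).
\]
\end{lemma}

\begin{proof}
Write $\lfloor x\rfloor+1=\sum_jy_jB^j$, with $0\le y_j<B$ for $j<m$ and $0\le y_m\le B_m$. The integers $0\le n\le x$ are partitioned into the sets
\[
I_j=\{n:\ n_j<y_j,\ n_i=y_i\text{ for }i>j\},\qquad0\le j\le m.
\]
Note that $\nu_0(n)=\nu_0(n_0)$ and $\nu_0(0)=0$. Put $\chi(n_0)=\nu_0(n_0)e(\theta n_0)$. For $j\ge1$, the sum of $\nu_0(n)f(n)e(\theta n)$ over $I_j$ equals
\[
B_0\cdots B_j\,\E\big[\chi\cdot T_{0,j}(\theta)\psi_j\big]
\]
for some $\psi_j\in\mathcal H_j$ with $|\psi_j|\le1$. For $j<m$, \eqref{eq:twist} and \eqref{eq:Zuv} show that this is $\ll B^{j+1}|Z_{0,j}|\le X|Z|(2/B)^{m-j}$. The same bound is trivial for $j=0$. So the sets $I_j$ with $j<m$ contribute $O(X|Z|/B)$.

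For $j=m$ we have $\psi_m=\one_{n_m<y_m}e(\theta_mn_m)$. Here $\E|\psi_m|=x/X+O(1/B)$, $\E|\chi|=1$ and $\|\chi\|_2\ll1$. When $\theta=0$, the first formula follows from \eqref{eq:rankone}. In general $\|\Gamma\chi\|_2\le1+O(\eta_1)$ and $\|\Gamma\psi_m\|_2\le x/X+O(\eta_1)$, and
\[
\E\big[\chi\cdot T_{0,m}(\theta)\psi_m\big]=\E\big[\Gamma\chi\cdot\big(\Gamma^{-1}T_{0,m}(\theta)\Gamma^{-1}\big)\Gamma\psi_m\big].
\]
The second formula now follows from \eqref{eq:twist}.
\end{proof}

\section{Major arcs}\label{sec:major}

Fix $1\le x<X$ and put $U(t)=\sum_{1\le n\le x}e(nt)$. Given a reduced fraction $b/s$ with $(s,q)=1$, let
\begin{equation}\label{eq:nu}
\nu(n)=\frac{\mu(s)}{\varphi(s)}\nu_0(n)e(-bn/s)=\sum_{d\mid q}\ \sum_{\substack{h\bmod d\\(h,d)=1}}\frac{\mu(sd)}{\varphi(sd)}\,e\Big(-\Big(\frac bs+\frac hd\Big)n\Big).
\end{equation}
The second equality is the expansion of $\nu_0$ in Ramanujan sums. We shall apply \eqref{eq:circle} to
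\[
w_\Lambda=(\Lambda-\nu)\one_{[1,x]}\qquad\text{and}\qquad w_\mu=\mu\one_{[1,x]}.
\]
There are two cases:
\begin{enumerate}
\item[(I)] $\vartheta$ is arbitrary and $Q=N^{A'}$, with $A'\ge1$ fixed; implied constants may depend on $A'$;
\item[(II)] $\vartheta=0$ and $Q=\exp(c_1\sqrt N)$, with $c_1>0$ a small constant.
\end{enumerate}

\begin{proposition}\label{prop:major}
Let $N$ be large. In both cases $b/s$ can be chosen, with $b/s=0/1$ in case \textup{(II)}, so that $w=w_\Lambda$ satisfies
\[
X\int_{\Maj(Q)}|F(\vartheta-\theta)\widehat w(\theta)|\,d\theta\ll X|Z|Q^{-1}.
\]
In case \textup{(I)} the same bound holds for $w=w_\mu$.
\end{proposition}

\begin{proof}
The measure of $\Maj(Q)$ is at most $2Q^3/X$. For $w_\mu$ it therefore suffices to combine $F\ll|Z|$ with Davenport's bound $\widehat w_\mu\ll XN^{-4A'}$ \cite[Theorem 13.10]{IK}.

For $w_\Lambda$, put $H=4Q^2$. Call a fraction $a/r$, with $r\le Q$, \emph{resonant} if its arc contains a point $\theta$ for which $\vartheta-\theta$ is not $H$-scattered. We claim that any two resonant fractions differ by an element of $\Z[1/q]$. Indeed, let $\theta,\theta'$ lie on the arcs of two fractions whose difference is not in $\Z[1/q]$. For $0\le j<N/(3K)$ we have $B^j\le X^{1/3}$, and so
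\[
\|B^j(\theta-\theta')\|\ge Q^{-2}-2QX^{-2/3}\ge2/H.
\]
For each such $j$, one of $\|B^j(\vartheta-\theta)\|$ and $\|B^j(\vartheta-\theta')\|$ is at least $1/H$. Hence one of $\vartheta-\theta$ and $\vartheta-\theta'$ is $H$-scattered, which proves the claim.

We may thus choose $b/s$, with $(s,q)=1$, so that every resonant fraction lies in $b/s+\Z[1/q]$. If there is none we take $0/1$. When $\vartheta=0$, the fraction $0/1$ is resonant and we take $b/s=0/1$. On the arcs of the fractions outside this class, Lemma \ref{lem:scattered} and the bound $\widehat w_\Lambda\ll X$ give a total contribution
\begin{equation}\label{eq:nonres}
\ll X|Z|Q^3\exp\big(-cN/\log(4Q^2)\big).
\end{equation}

Now let $a/r$ lie in the class. Then $r=sd'$, where $d'$ divides a power of $q$. For $y\le X$ and $(l,r)=1$ we have
\[
\sum_{\substack{n\le y\\n\equiv l\bmod r}}\Lambda(n)=\frac y{\varphi(r)}+O\big(Xe^{-c_0\sqrt N}\big),
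\]
with $c_0=c_0(q)>0$. In case (I) this is the Siegel--Walfisz theorem. In case (II) it follows from Page's theorem; see \cite[Section 11.3]{MV} for both. Indeed $r$ then divides a power of $q$, only finitely many real primitive characters have such a conductor, and so any exceptional zero is bounded away from $1$. Summing over $l$ and then by parts, we get for $|t|\le Q/X$
\[
\sum_{n\le x}\Lambda(n)e\big(n(a/r+t)\big)=\frac{\mu(r)}{\varphi(r)}U(t)+O\big(Q^2Xe^{-c_0\sqrt N}\big).
\]

The sum of $\nu(n)e(n(a/r+t))$ has the same main term, with error $O(Q)$. To see this, note that if $d'\mid q$ then exactly one frequency $b/s+h/d$ in \eqref{eq:nu} equals $a/r$ modulo $1$. Otherwise none does, and $\mu(r)=0$. All the other frequencies are at distance at least $1/(qQ)$ from $a/r$.

Since $F\ll|Z|$, the arcs in the class contribute $\ll X|Z|Q^5e^{-c_0\sqrt N}$. This and \eqref{eq:nonres} are $\ll X|Z|Q^{-1}$ in case (I), and also in case (II) if $c_1$ is small enough.
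\end{proof}

\section{Preparatory work for the minor arcs}\label{sec:prepminor}

Put $\gamma=2-\sigma/8$. For an interval $J=\{u,\dots,v\}\subset\{0,\dots,m\}$, let $Y_J=B_u\cdots B_v$, and let $\mathcal E$ be the set of $j\in[0,m)$ for which $j$ or $j+1$ lies in $J$. Define
\[
\Phi_J(t)=\E_{n_u,\dots,n_v}\ e\Big(t\sum_{j\in J}n_jB^{j-u}\Big)\prod_{j\in\mathcal E}G_j(n_j,n_{j+1}).
\]
This is a function of $n_{u-1}$ (if $u>0$) and of $n_{v+1}$ (if $v<m$), and $\|\Phi_J(t)\|_2$ is its norm in these variables. For $J=\{0,\dots,m\}$ we have $\Phi_J=F$.

\begin{lemma}\label{lem:Lgamma}
We have $\displaystyle Y_J\int_0^1\|\Phi_J(t)\|_2^\gamma\,dt\le2^{8|J|}$.
\end{lemma}

\begin{proof}
Expand $\prod_{j\in\mathcal E}G_j=\sum_{S\subset\mathcal E}f_S$, where $f_S=\prod_{j\in S}(G_j-1)$, and write $\Phi_J=\sum_S\Phi_{J,S}$ accordingly. At least half of the elements of $S$ have the same parity, and the corresponding factors are independent. The other factors are bounded by $2$. By Parseval's identity,
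\begin{equation}\label{eq:L2}
Y_J\int_0^1\|\Phi_{J,S}(t)\|_2^2\,dt=\E|f_S|^2\le(2\eta)^{|S|}.
\end{equation}

Let $S^*=S\cup(S+1)$. The function $f_S$ does not depend on $n_j$ for $j\notin S^*$, and $\|f_S\|_2\le1$. Therefore
\[
\|\Phi_{J,S}(t)\|_2\le\prod_{j\in J\setminus S^*}\kappa_j(B^{j-u}t).
\]
For nonnegative $1$-periodic functions $\psi$ and $\Psi$, and a positive integer $l$, we have
\[
l\int_0^1\psi(t)\Psi(lt)\,dt=\int_0^1\Psi(t)\sum_{h\bmod l}\psi\Big(\frac{t+h}l\Big)dt.
\]
We apply this with $l=B_u,\dots,B_v$ in turn. An index $j\in S^*$, for which $\psi=1$, gives a factor $B_j$. Any other index gives at most
\[
\sup_t\sum_{h\bmod B_j}\kappa_j\Big(\frac{t+h}{B_j}\Big)^{3/2}\le2+2\sum_{i\ge1}(2i)^{-3/2}<4.
\]
Since $B_jB_{j+1}\le B^3$, it follows that
\begin{equation}\label{eq:L32}
Y_J\int_0^1\|\Phi_{J,S}(t)\|_2^{3/2}\,dt\le4^{|J|}B^{3|S|}.
\end{equation}

Now $\gamma=\frac32\cdot\frac\sigma4+2(1-\frac\sigma4)$, and $B^{3\sigma/4}\eta^{1-\sigma/4}\le1$ because $\sigma\le1$. H\"older's inequality applied to \eqref{eq:L2} and \eqref{eq:L32} gives
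\[
Y_J\int_0^1\|\Phi_{J,S}(t)\|_2^\gamma\,dt\le4^{|J|}2^{|S|}\le2^{3|J|+1}.
\]
There are at most $2^{|J|+1}$ sets $S$. By Minkowski's inequality the quantity in the lemma is at most $2^{5|J|+3}$.
\end{proof}

\begin{lemma}\label{lem:hybrid}
For $R\ge1$ and $\vartheta\in\R$,
\[
X\int_{\Maj(R)}|F(\vartheta-\theta)|^\gamma\,d\theta\ll R^{40/K}|Z|^\gamma.
\]
\end{lemma}

\begin{proof}
Let $u\ge1$ be the least integer with $Y:=B^u\ge2R^2$. Then $2^u\ll R^{2/K}$, so it suffices to obtain the bound $\ll2^{20u}|Z|^\gamma$. If $m\le2u$, this follows from Lemma \ref{lem:Lgamma} with $J=\{0,\dots,m\}$ and from $|Z|\ge4^{-u}$.

Suppose that $m>2u$. Put $v=m-u$, $J=\{0,\dots,u-1\}$ and $J'=\{v+1,\dots,m\}$. Then
\[
F(\theta)=\E\big[\Phi_J(\theta)\cdot D_uT_{u,v}(\theta)D_v\Phi_{J'}(B^{v+1}\theta)\big].
\]
By Lemma \ref{lem:twist} and \eqref{eq:Zuv},
\begin{equation}\label{eq:split}
|F(\theta)|\ll4^u|Z|\,\|\Phi_J(\theta)\|_2\,\|\Phi_{J'}(B^{v+1}\theta)\|_2.
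\end{equation}
Let $\mathfrak a$ be one of the arcs of $\Maj(R)$. Since $Y_{J'}=X/B^{v+1}\ge Y\ge2R$, the length of $\mathfrak a$ is at most $B^{-v-1}$. Hence
\begin{equation}\label{eq:high}
X\int_{\mathfrak a}\|\Phi_{J'}(B^{v+1}(\vartheta-\theta))\|_2^\gamma\,d\theta\le Y_{J'}\int_0^1\|\Phi_{J'}(t)\|_2^\gamma\,dt\le2^{8u}.
\end{equation}

Next, $\Phi_J$ is a trigonometric polynomial with frequencies in $[0,Y)$. It is reproduced by convolution with a de la Vall\'ee Poussin kernel, which is $\ll Y(1+Y\|t\|)^{-2}$. Jensen's inequality gives
\[
\|\Phi_J(\theta)\|_2^\gamma\ll Y\int_0^1\frac{\|\Phi_J(t)\|_2^\gamma}{(1+Y\|\theta-t\|)^2}\,dt.
\]
The centres of the arcs are at least $R^{-2}\ge2/Y$ apart, and their radius $R/X$ is at most $1/Y$. Consequently
\begin{equation}\label{eq:low}
\sum_{\mathfrak a}\sup_{\theta\in\mathfrak a}\|\Phi_J(\vartheta-\theta)\|_2^\gamma\ll Y\int_0^1\|\Phi_J(t)\|_2^\gamma\,dt\le2^{8u}.
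\end{equation}
The lemma follows from \eqref{eq:split}, \eqref{eq:high} and \eqref{eq:low}.
\end{proof}

\section{Minor arcs}\label{sec:minor}

\begin{proposition}\label{prop:minor}
Let $w$ be $w_\mu$, or $w_\Lambda$ with any choice of $b/s$. For $Q\ge1$ and $\vartheta\in\R$,
\[
X\int_{(\R/\Z)\setminus\Maj(Q)}|F(\vartheta-\theta)\widehat w(\theta)|\,d\theta\ll X|Z|N^4Q^{-\sigma/160}.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:vino}
\widehat w(\theta)\ll XN^4R^{-1/5}\qquad\big(1\le R\le X^{1/2},\ \theta\notin\Maj(R)\big).
\end{equation}
By Dirichlet's theorem there is a reduced fraction $a/r$ with $r\le X/R$ and $|\theta-a/r|\le R/(rX)\le r^{-2}$. As $\theta\notin\Maj(R)$, we have $r>R$. Put $\Theta=r^{-1/2}+X^{-1/5}+(r/X)^{1/2}$, so that $\Theta\ll R^{-2/5}$. The classical estimates \cite[Theorems 13.6 and 13.9]{IK} give
\[
\sum_{n\le x}\Lambda(n)e(n\theta)\ll XN^4\Theta,\qquad\sum_{n\le x}\mu(n)e(n\theta)\ll XN^4\Theta^{1/2}.
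\]
It remains to treat the $O(1)$ terms of \eqref{eq:nu}. If $sd\le R$, then $|U(\theta-b/s-h/d)|\le X/R$. If $sd>R$, then $1/\varphi(sd)\ll R^{-1/2}$. This proves \eqref{eq:vino}.

By Dirichlet's theorem again, $\Maj(X^{1/2})$ is the whole circle. The domain of integration is thus covered by the sets $\Omega_R=\Maj(2R)\setminus\Maj(R)$, for $R=2^iQ<X^{1/2}$ and $i\ge0$. Let $\gamma'$ be the exponent conjugate to $\gamma$, so that $1-2/\gamma'=(2-\gamma)/\gamma\ge\sigma/16$. Parseval's identity gives $X\int_0^1|\widehat w|^2\ll X^2N^2$. With \eqref{eq:vino}, this yields
\[
\Big(X\int_{\Omega_R}|\widehat w|^{\gamma'}\Big)^{1/\gamma'}\ll\big(XN^4R^{-1/5}\big)^{1-2/\gamma'}(XN)^{2/\gamma'}\le XN^4R^{-\sigma/80}.
\]
By H\"older's inequality and Lemma \ref{lem:hybrid}, the set $\Omega_R$ contributes $\ll X|Z|N^4R^{40/K-\sigma/80}$. We take $K_0\ge6400/\sigma$ and sum over $R$.
\end{proof}

\section{The exponent $\beta$}\label{sec:beta}

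We return to $g_k$ and study its mean $Z_N=q^{-N}\sum_{0\le n<q^N}g_k(n)$. The following crude bound is needed only for bounded $k$. Estimates of this kind appear in \cite{MR15,HannaMots}.

\begin{lemma}\label{lem:crude}
For $k\ge2$, $N\ge0$ and $\theta\in\R$,
\[
\Big|q^{-N}\sum_{0\le n<q^N}g_k(n)e(n\theta)\Big|\le\big(1-2q^{-k-2}\|\alpha\|^2\big)^{\lfloor N/(k+2)\rfloor}.
\]
\end{lemma}

\begin{proof}
Choose $\lfloor N/(k+2)\rfloor$ disjoint windows of $k+2$ consecutive positions. Call a window special if it reads $0\,d\,1^{k-2}d'\,0$ with $d,d'\in\{0,1\}$. The windows are special independently, each with probability $4q^{-k-2}$.

Fix the set of special windows and all the digits outside them. Because of the bordering zeros, $a_k(n)$ is a constant plus the sum of $dd'$ over the special windows. The conditional mean therefore factorises. Each special window gives a factor of modulus
\[
\frac14\Big|\sum_{d,d'\in\{0,1\}}e(\alpha dd'+td+t'd')\Big|\le\frac{|\cos\pi t|+|\cos\pi(t+\alpha)|}2\le1-\frac{\|\alpha\|^2}2,
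\]
for some real $t,t'$. Here we used $|\cos\pi t|\le1-4\|t\|^2$ and $\max(\|t\|,\|t+\alpha\|)\ge\|\alpha\|/2$. Averaging over the conditioning gives the lemma.
\end{proof}

To find the exact rate of decay we cut a word at its zeros, as in the classical theory of runs. Put $\zeta=1-1/q$. Let $\mathcal W$ be the set of finite words on $\{1,\dots,q-1\}$, including the empty word, and evaluate $g_k$ on words in the obvious way. The function
\[
\Delta(t)=\frac{1-\zeta t}q\sum_{\omega\in\mathcal W}\big(1-g_k(\omega)\big)(t/q)^{|\omega|}
\]
is holomorphic for $|t|<1/\zeta$.

\begin{lemma}\label{lem:lambda}
If $V$ is small enough in terms of $q$, there is exactly one number $\lambda$ with $|\lambda|>\zeta^{1/4}$ that satisfies the first of the equations
\begin{equation}\label{eq:beta}
\lambda=1-\Delta(1/\lambda),\qquad\beta=1+\frac{\log\lambda}{\log q}.
\end{equation}
The second equation, with the principal logarithm, defines $\beta$. Uniformly in $N\ge0$ we have
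\[
\lambda=1+O(V^{1/2}),\qquad Z_N=\lambda^N\big(1+O(V^{1/2})\big),\qquad-\log|\lambda|\asymp V.
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:ReDelta}
2q^2\Re\Delta(1)=\sum_{\omega\in\mathcal W}|1-g_k(\omega)|^2q^{-|\omega|}\asymp V.
\end{equation}
Words shorter than $k$ contribute nothing, and those of length $k$ contribute at least $16V$. For a word of length $k+i-1$, the value $g_k(\omega)$ is a product of $i$ factors $e(\alpha d_1\cdots d_k)$. So $|1-g_k(\omega)|^2$ is at most $4\pi^2i$ times the sum of the $i$ corresponding terms $\|\alpha d_1\cdots d_k\|^2$. The words of this length thus contribute at most $4\pi^2i^2\zeta^{i-1}V$, and \eqref{eq:ReDelta} follows.

Put $\rho=\zeta^{-1/4}$ and $\xi=\zeta^{k/4}V^{1/2}$. By \eqref{eq:ReDelta} and the Cauchy--Schwarz inequality,
\[
\Delta(t)\ll V^{1/2}\Big(\sum_{l\ge k}(\zeta\rho^2)^l\Big)^{1/2}\ll\xi\qquad(|t|\le\rho).
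\]
It follows that $\Delta'\ll\xi$ on $|t|\le(1+\rho)/2$.

Every word is uniquely of the form $\omega_00\omega_10\cdots0\omega_j$ with $\omega_i\in\mathcal W$, and its value under $g_k$ is $\prod_ig_k(\omega_i)$. Since $\sum_{\mathcal W}g_k(\omega)(t/q)^{|\omega|}=(1-q\Delta(t))/(1-\zeta t)$, summing over $j$ gives
\begin{equation}\label{eq:genfun}
\sum_{N\ge0}Z_Nt^N=\frac{1-q\Delta(t)}{1-t+t\Delta(t)}\qquad(|t|<1).
\end{equation}
When $\xi$ is small, Rouch\'e's theorem shows that the denominator has exactly one zero in $|t|<\rho$. It is simple and equals $1+O(\xi)$. Its reciprocal is the required $\lambda$.

On $|t|=\rho$, the right side of \eqref{eq:genfun} is $(1-t)^{-1}+O(\xi)$, and the integral of $t^{-N-1}(1-t)^{-1}$ over this circle vanishes. The residue theorem gives
\[
Z_N=\lambda^N\big(1+O(\xi)\big)+O(\xi\rho^{-N})=\lambda^N\big(1+O(\xi)\big).
\]
Finally, $\lambda=1-\Delta(1)+O(\xi^2)$, so
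\[
-\log|\lambda|=\Re\Delta(1)+O(\zeta^{k/2}V).
\]
By \eqref{eq:ReDelta} this is always $\ll V$, and it is $\gg V$ when $k\ge k_1(q)$. For $k<k_1(q)$, we let $N\to\infty$ in Lemma \ref{lem:crude} and obtain $-\log|\lambda|\gg\|\alpha\|^2\ge q^{-2k}V\gg V$.
\end{proof}

For $q=2$ the words in $\mathcal W$ are the $1^l$. With $z=e(\alpha)$, summing two geometric series gives
\[
\Delta(t)=\Big(\frac t2\Big)^k\frac{1-z}{2-zt}.
\]
Thus \eqref{eq:beta} becomes the equation of Remark \ref{rem:base2} for $Y=2\lambda$. As $\lambda=1+O(2^{-k/2})$, we have $\lambda^{-k}\ll1$, and hence $\lambda=1+O(2^{-k})$. Substituting this once more in \eqref{eq:beta} gives \eqref{eq:beta2}.

\section{End of the estimate}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $|Z|\ge2^{-m}$, the assertions are trivial for bounded $N$. For large $N$ we insert Propositions \ref{prop:major} and \ref{prop:minor} in \eqref{eq:circle}. Case (II) gives \eqref{eq:gen1}. Case (I), with $A'=160(A+4)/\sigma$, gives \eqref{eq:gen2} and \eqref{eq:gen3}.
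\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\sigma\in(0,1/4]$ by $q^{-4\sigma}=1-1/q$. Take $\delta\le q^{-4\sigma K_0}$, small enough for Lemma \ref{lem:lambda} to apply. That lemma provides $\beta$ and shows that $1-\Re\beta\asymp V$.

Let $N=T_q(x)+1$, so that $X/q\le x<X$. For \eqref{eq:main1}--\eqref{eq:main4} we may assume that $N\ge2K_0$. Let $K$ be the largest integer such that
\[
K\le N/2\qquad\text{and}\qquad V\le q^{-4\sigma K}.
\]
Then $K\ge K_0$, and by maximality
\begin{equation}\label{eq:etaV}
\eta\ll V^{1/4}+X^{-\sigma/2}.
\end{equation}

We check that $g_k$ is admissible on $[0,X)$. By \eqref{eq:V}, either $K\ge k$, or else $K=\lfloor N/2\rfloor$ and $m=1$. In both cases each product $\epsilon_i\cdots\epsilon_{i+k-1}$ with $0\le i\le N-k$ is a function of some pair $(n_j,n_{j+1})$. The products with $i>N-k$ vanish. Assign each of the former to one such pair, and let $G_j$ be the product of the factors $e(\alpha\epsilon_i\cdots\epsilon_{i+k-1})$ assigned to $(n_j,n_{j+1})$. There are at most $3K$ of them, so
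\[
\|G_j-1\|_2\le3K\cdot2\pi V^{1/2}\le6\pi Kq^{-2\sigma K}\le\eta
\]
if $K_0$ is large enough.

Theorem \ref{thm:general} and Lemma \ref{lem:interval} therefore apply with $Z=Z_N$. By Lemma \ref{lem:lambda},
\[
xZ_N=x^\beta\big(1+O(V^{1/2})\big).
\]
Now \eqref{eq:main1} and \eqref{eq:main4} are \eqref{eq:gen1} and \eqref{eq:gen3}. The first part of Lemma \ref{lem:interval}, with \eqref{eq:etaV}, gives \eqref{eq:main2}, and hence the lower bound in \eqref{eq:main3}. The upper bound follows from \eqref{eq:gen2} and the second part of that lemma.

Decreasing $\delta$ does not affect the implied constants. We may thus arrange that the terms $O(V^{1/4})$ and $O(V^{1/16})$ have modulus at most $1/4$, and that $\Re\beta\ge3/4$. The last assertion of the theorem follows for large $x$. For bounded $x\ge2$ it follows from Parseval's identity, which gives for all $k$ and $\alpha$
\begin{equation}\label{eq:parseval}
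\max_\vartheta|S_k(x,\vartheta)|\ge\Big(\sum_{n\le x}\Lambda(n)^2\Big)^{1/2}\gg\sqrt{x\log x}.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Only the case $V>\delta$ remains. The lower bound then follows from \eqref{eq:parseval} if $C\ge1/(2\delta)$. Moreover $k<k_0(q)$ and $\|\alpha\|\ge q^{-k}\delta^{1/2}\gg1$. So \eqref{eq:hanna}, for the constant function $P=k-1$, gives
\begin{equation}\label{eq:bounded}
S_k(x,\vartheta)\ll x^{1-c},\qquad M_k(x,\vartheta)\ll x^{1-c}.
\end{equation}
As $V\le1/4$, this suffices.
\end{proof}

The bound \eqref{eq:bounded} is also a case of \cite[Theorems 1 and 2]{MR15}. The Fourier property required there is Lemma \ref{lem:crude}, since $g_k(qn)=g_k(n)$. The carry property holds with the constant $q^k$, whatever $\alpha$ is: a carry that stops $k$ places before the truncation changes none of the products that the truncation affects.

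\begin{remark}
The saving in \eqref{eq:main4} is limited only by the major arcs. Suppose that no Dirichlet $L$-function vanishes in some fixed half-plane $\Re s>\sigma_0$ with $\sigma_0<1$, as announced with $\sigma_0=7/8$ in \cite{OAI}. Then there is $c_2>0$ such that $\sum_{n\le y}\mu(n)e(an/r)\ll X^{1-c_2}$ for $r\le X^{c_2}$ and $y\le X$. With $Q=X^{c_2/5}$, the major arcs contribute $\ll Q^4X^{1-c_2}|Z|$ for $w_\mu$. By Proposition \ref{prop:minor}, the factor $(\log x)^{-A}$ in all our M\"obius bounds can then be replaced by $x^{-c}$. No other statement in this paper uses that hypothesis.
\end{remark}

\section{Conditions on $P$}\label{sec:P}

\begin{proof}[Proof of Corollary \ref{cor:P}]
Write $V(y)=V_{P(y)+1}(\alpha)$. On $[q^y,q^{y+1})$ we have $f_P=g_{P(y)+1}$. By Theorem \ref{thm:all}, in which we may assume $c\le1$,
\[
\sum_{n\le x}\Lambda(n)f_P(n)e(\vartheta n)\ll\sum_{0\le y\le T_q(x)}q^{y-cyV(y)}.
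\]
The same holds for $\mu$, with an extra factor $O_A((y+1)^{-A})$ in each term. This proves (ii) and the sufficiency of \eqref{eq:criterion}. If $P$ is nondecreasing, then $V(y)\ge\|\alpha\|^2q^{-P(T_q(x))-1}$ in every term, which gives (iii).

Suppose that \eqref{eq:criterion} fails, so that $yV(y)$ is bounded along a sequence $y\to\infty$. Along it, $V(y)\to0$ and $\beta=\beta_{P(y)+1}(\alpha)\to1$. By \eqref{eq:main2},
\[
\sum_{q^y\le n<q^{y+1}}\Lambda(n)f_P(n)=q^{y\beta}\big(q-1+o(1)\big).
\]
This has modulus $\gg q^{y-CyV(y)}\gg q^y$, so the sum with $\vartheta=0$ is not $o(x)$.
\end{proof}

In base $2$ we have $V_k(\alpha)=2^{-k}\|\alpha\|^2$. In larger bases the threshold depends on the arithmetic of $\alpha$.

\begin{proposition}\label{prop:threshold}
If $\alpha\notin\Z$ is rational and $\ell$ is the largest prime factor of its denominator, put $q_\alpha=q-\lceil q/\ell\rceil$. If $\alpha$ is irrational, put $q_\alpha=q-1$. Then for every algebraic $\alpha\notin\Z$, and for almost every real $\alpha$,
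\[
V_k(\alpha)=(q_\alpha/q)^{k+o(k)}\qquad(k\to\infty).
\]
For these $\alpha$, condition \eqref{eq:criterion} holds if $\limsup P(y)/\log y<1/\log(q/q_\alpha)$, and fails if this upper limit exceeds $1/\log(q/q_\alpha)$.
\end{proposition}

\begin{proof}
Let $\alpha$ be rational, with denominator $r\ge2$. Then $V_k(\alpha)$ is comparable, in terms of $r$, with the probability that $r\nmid d_1\cdots d_k$. Exactly $q_\alpha$ digits are not divisible by $\ell$, so this probability is at least $(q_\alpha/q)^k$. Conversely, if $r\nmid d_1\cdots d_k$, there is a prime $\ell'\mid r$ that divides fewer than $r$ of the $d_i$. At most $q_\alpha$ digits are not divisible by $\ell'$, so this has probability $\ll_rk^r(q_\alpha/q)^k$.

Let $\mathcal S$ be the set of positive integers all of whose prime factors are less than $q$. If $\alpha$ is algebraic and irrational, Ridout's theorem \cite{Ridout} gives $\|\alpha n\|\gg_{\alpha,\varepsilon}n^{-\varepsilon}$ for all $n\in\mathcal S$ and $\varepsilon>0$. The same holds for almost every $\alpha$ by the Borel--Cantelli lemma, since $\sum_{n\in\mathcal S}n^{-\varepsilon}$ converges. Hence $V_k(\alpha)\gg_{\alpha,\varepsilon}q^{-2\varepsilon k}(1-1/q)^k$, and \eqref{eq:V} gives the upper bound.

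The last assertion follows from this estimate and the positivity of every $V_k(\alpha)$.
\end{proof}

\section{Optimality of the results}\label{sec:opt}

Beyond the threshold the sum fails to cancel because $a_k(n)$ is badly distributed over the integers. The primes continue to imitate the integers coprime to $q$, for every block length and in total variation.

\begin{proposition}
Uniformly in $k\ge2$ and $x\ge2$,
\[
\sum_{h\ge0}\Big|\sum_{\substack{n\le x\\a_k(n)=h}}\big(\Lambda(n)-\nu_0(n)\big)\Big|\ll xe^{-c\sqrt{\log x}}.
\]
\end{proposition}

\begin{proof}
There is $c_3>0$ such that, for all $\alpha$,
\[
\sum_{n\le x}\big(\Lambda(n)-\nu_0(n)\big)e(\alpha a_k(n))\ll xe^{-c_3\sqrt{\log x}}.
\]
For $V\le\delta$ this is \eqref{eq:main1}. For $V>\delta$ we use \eqref{eq:bounded} for $\Lambda$. For $\nu_0$ we use Lemma \ref{lem:crude}, after expanding $\nu_0$ as in \eqref{eq:nu} and completing the sum at the cost of a factor $O(\log x)$.

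Integrating against $e(-\alpha h)$ gives the same bound for each inner sum in the proposition. Only $O(q^k\log x)$ values of $h$ occur, which settles the case $q^k\le\exp(\frac12c_3\sqrt{\log x})$. Otherwise $k\gg\sqrt{\log x}$. Only $O(x(1-1/q)^k\log x)$ integers $n\le x$ have $a_k(n)\ne0$, so the terms with $h\ne0$ can then be bounded trivially.
\end{proof}

At the threshold itself there is a nondegenerate limit law.

\begin{proposition}
Let $q=2$, and let $k,x\to\infty$ with $2^{-k}\log x/\log2\to\tau\in(0,\infty)$. For a prime $p\le x$ chosen uniformly, $a_k(p)$ converges in law to $L_1+\dots+L_{\mathcal N}$. Here $\mathcal N$ is a Poisson variable of mean $\tau/2$, each $L_i$ takes the value $j\ge1$ with probability $2^{-j}$, and all these variables are independent.
\end{proposition}

\begin{proof}
Put $z=e(\alpha)$. By \eqref{eq:main2} and \eqref{eq:beta2},
\[
\frac{S_k(x,0)}x\longrightarrow\exp\Big(-\tau\,\frac{1-z}{2-z}\Big)=\exp\Big(\frac\tau2\Big(\frac z{2-z}-1\Big)\Big),
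\]
which is the characteristic function of the stated law. By the prime number theorem, the left side differs by $o(1)$ from the mean of $z^{a_k(p)}$ over $p\le x$.
\end{proof}

Below the threshold, the main term of Theorem \ref{thm:main} is a genuine bias. Take any base, $\alpha=1/2$ and a fixed $k\ge k_0(q)$. Then $\Delta$ has real coefficients, so $\lambda$ is real by uniqueness, and $3/4\le\beta<1$. From \eqref{eq:main2} and partial summation, $\sum_{p\le x}(-1)^{a_k(p)}$ is positive and of order $x^\beta/\log x$ for all large $x$. In base $2$, the primes with an even number of blocks $1^k$ thus eventually stay ahead of those with an odd number.

Finally, some hypothesis like $V\le\delta$ is needed in Theorem \ref{thm:main}. Under it, the proof shows that
\[
\max_\vartheta|S_k(x,\vartheta)|\asymp\max_\vartheta\Big|\sum_{n\le x}\nu_0(n)g_k(n)e(\vartheta n)\Big|
\]
for large $x$. This is false for $q=k=2$ and $\alpha=1/2$. There $g_k$ is the Rudin--Shapiro sequence, so the right side is $O(\sqrt x)$ by \cite{Rudin}, while the left side is $\gg\sqrt{x\log x}$ by \eqref{eq:parseval}. For the finitely many $k<k_0(q)$, with $V>\delta$, we obtain only the two-sided bound of Theorem \ref{thm:all} and do not determine the exact exponent. We have not computed $k_0(q)$.

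\end{document}
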